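\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\hd}{\dim_{\mathcal H}}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Configuration sets via Brascamp--Lieb inequalities]
{Nonempty interior of configuration sets via Brascamp--Lieb inequalities
on the conormal bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Mattila--Sj\"olin type theorem for $k$-point configurations whose
threshold is determined by a Brascamp--Lieb condition on the conormal bundle of
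the incidence relation, rather than by a partition of the points into two
groups. An example shows that the threshold cannot be lowered in general.
We then show that (i) the areas of the triangles in a triangulated polygon with
vertices in $E\subset\R^2$ form a set with nonempty interior once $\hd E>4/3$,
where the previous threshold was $3/2$ even for one triangle;
(ii) for three triangles on four vertices no dimension suffices, contrary to a
published statement; (iii) the threshold $(d+1)/2$ holds for pairs of ratios of
distances in $\R^d$; and (iv) the threshold $(d+k)/2$ holds for congruence and
similarity classes of $k$-simplices.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns lower bounds on the Hausdorff dimension of a compact set $E$
which force the configurations determined by $E$ to fill an open set.

The model is the theorem of Mattila and Sj\"olin \cite{MS}: the distance set of
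$E\subset\R^d$, $d\ge2$, contains an interval if $\hd E>(d+1)/2$. Falconer
\cite{F} had obtained positive measure in the same range. A proof of positive
measure for $\hd E>d/2$ was recently announced \cite{OAI}, but that conclusion
does not give an interval.

Greenleaf, Iosevich and Taylor \cite{GIT1,GIT2,GIT3} developed a general
approach to such problems. Given a smooth function $\Phi$ of $k$ points, they
split the points into two groups and apply $L^2$ estimates to the resulting
generalized Radon transform. In \cite{GIT3} the splitting may vary over the
conormal bundle of the level set of $\Phi$; this is their \emph{microlocal
partition optimization}.

Here we keep all $k$ points separate. A wave packet expansion reduces the
problem to a Brascamp--Lieb inequality for the $k$ projections of the conormal
bundle. If $\Phi$ takes values in $\R^p$ and the ambient dimensions add up to
$n$, the resulting threshold for the sum of the Hausdorff dimensions is
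\[
 \frac n2+p+\kappa ,
\]
where $\kappa\ge0$ is computed by linear algebra (Theorem \ref{thm:general}).
This contains the corank form of partition optimization, which is the form used
in the applications in \cite{GIT3}, and it can be strictly smaller. It cannot be
lowered in general (Proposition \ref{prop:sharp}). We now state our results for
the configurations studied in \cite{GIT3}.
\medskip

\emph{Areas of triangles in $\R^2$.} Write $|xyz|$ for the area of a triangle.
A \emph{triangle tree} on $\{1,\dots,\ell\}$ is a sequence of triples
$\{a_i,b_i,i\}$, $3\le i\le\ell$, in which $\{a_i,b_i\}$ is either $\{1,2\}$ or
a side of an earlier triple. Every triangulation of a polygon by diagonals is of
this form.

\begin{theorem}\label{thm:areas}
(i) Let $E\subset\R^2$ be compact with $\hd E>4/3$. For every triangle tree,
\[
 \bigl\{(|x^{a_i}x^{b_i}x^i|)_{3\le i\le \ell}:\ x^1,\dots,x^\ell\in E\bigr\}
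\]
has nonempty interior in $\R^{\ell-2}$. In particular this holds for the areas
$|xyz|$, for the pairs $(|xyz|,|xzw|)$, and for the triples
$(|xyz|,|xzw|,|xwu|)$.

(ii) There is a compact $E\subset\R^2$ with $\hd E=2$ for which
\[
 \{(|xyz|,|xzw|,|xyw|):x,y,z,w\in E\}
\]
has empty interior in $\R^3$.
\end{theorem}

The thresholds in \cite[Thm.~1.1(i),(iii)]{GIT3} are $3/2$ for the pairs and
$9/5$ for the triples in (i). For one triangle, $5/3$ was obtained in
\cite{GIT2}, and the best previous threshold was $3/2$; Palsson and
Psaromiligkos \cite{PP} obtained it with one vertex prescribed. See
\cite[\S1.1]{BFIOP} for a recent account. Part (ii) shows that
\cite[Thm.~1.1(ii)]{GIT3}, which asserts nonempty interior for $\hd E>7/4$, is
incorrect. It is a short consequence of a theorem of M\'ath\'e \cite{Mathe}.

For positive measure the sharp threshold is $1$, by Shmerkin and Yavicoli
\cite{SY}; see \cite{BFOPR2} for chains of triangles. One would like to replace
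$4/3$ by $1$ in (i) as well, which a line segment shows would be optimal. We
have not been able to prove or disprove this. Proposition \ref{prop:sharp} gives
a function with the same transversality as the area for which $4/3$ is sharp, so
any improvement must use some further property of the area.
\medskip

\emph{Pairs of ratios of distances.} The next result lowers the threshold
$(3d+1)/4$ of \cite[Thm.~1.2]{GIT3}.

\begin{theorem}\label{thm:ratios}
If $E\subset\R^d$, $d\ge2$, is compact and $\hd E>(d+1)/2$, then
\[
 \Bigl\{\Bigl(\frac{|x-y|}{|z-w|},\frac{|x-w|}{|z-y|}\Bigr):
 x,y,z,w\in E,\ z\ne w,\ z\ne y\Bigr\}
\]
has nonempty interior in $\R^2$.
\end{theorem}

\emph{Congruence and similarity classes of simplices.}

\begin{theorem}\label{thm:simplices}
Let $2\le k<d$, and let $E\subset\R^d$ be compact with $\hd E>(d+k)/2$. Then
\[
 \bigl\{(|x^i-x^j|)_{0\le i<j\le k}:\ x^0,\dots,x^k\in E\bigr\}
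\]
has nonempty interior in $\R^{k(k+1)/2}$. Hence the set of similarity classes of
$k$-simplices in $E$ has nonempty interior in the corresponding projective space.
\end{theorem}

For triangles the threshold is $(d+2)/2$. It improves the bound $(2d+3)/3$ of
Palsson and Romero Acosta \cite{PRA1} for congruence classes, reproved in
\cite[Thm.~1.3]{GIT3}, and the bound $(2d+2)/3$ of \cite[Thm.~1.4]{GIT3} for
similarity classes. See \cite{PRA2} for earlier results when $d=3$ or $k\ge3$,
and \cite{BFOPR1,PSX} for positive measure. For congruence classes the leading
term $d/2$ is optimal, because of Falconer's examples \cite{F}.

Section \ref{sec:general} contains the general theorem, and Sections
\ref{sec:areas}--\ref{sec:simplices} contain the proofs of the three theorems
above.

\section{$k$-point $\Phi$-configuration sets}\label{sec:general}

An \emph{$s$-Frostman measure} is a nonzero, compactly supported measure with
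$\mu(B(x,r))\lesssim r^s$. A compact set $E$ carries one whenever $s<\hd E$; see
\cite{Mat} for this and other standard facts. Throughout, $\e>0$ may be taken
arbitrarily small and $N$ arbitrarily large, and constants may depend on both.

Let $U\subset\R^{d_1}\times\dots\times\R^{d_k}$ be open, let $n=\sum d_j$, and
let $\Phi:U\to\R^p$ be a smooth submersion. The conormal bundle of
$\{\Phi=t\}$, minus its zero section, is parametrized by the pairs $(x,\tau)$
with $\Phi(x)=t$ and $\tau\in\R^p\setminus0$. Its tangent space at $(x,\tau)$ is
the $n$-dimensional space $W=\{(\dot x,\dot\tau):D\Phi(x)\dot x=0\}$. Let
$L_j:W\to\R^{2d_j}$ be the differential of the projection
\[
 (x,\tau)\mapsto\bigl(x^j,\partial_{x^j}(\tau\cdot\Phi)(x)\bigr)\in T^*\R^{d_j}.
\]

\begin{definition}
The \emph{defect} of $\Phi$ at $(x,\tau)$ is
\[
 \kappa(x,\tau)=\max_{V}\Bigl(\dim V-\frac12\sum_{j=1}^k\dim L_jV\Bigr),
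\]
where $V$ ranges over the subspaces of $W$.
\end{definition}

\begin{theorem}\label{thm:general}
Suppose that $\kappa(x,\tau)\le\kappa$ on $U\times(\R^p\setminus0)$. Let $\mu_j$
be $s_j$-Frostman measures on $\R^{d_j}$, let $\mu=\mu_1\times\dots\times\mu_k$,
and assume that
\begin{equation}\label{eq:threshold}
 s_1+\dots+s_k>\frac n2+p+\kappa .
\end{equation}
Then $\Phi_*(a\mu)$ has a continuous density for every $a\in C_c^\infty(U)$. In
particular, if $\mu(U)>0$, then $\Phi(U\cap\supp\mu)$ has nonempty interior.
\end{theorem}

We use two ways of bounding the defect. First, for $J\subset\{1,\dots,k\}$ put
$L_J=(L_j)_{j\in J}$. Since $\dim V\le\dim\ker L_J+\sum_{j\in J}\dim L_jV$,
\begin{equation}\label{eq:partition}
 \kappa(x,\tau)\le\tfrac12(\dim\ker L_J+\dim\ker L_{J^c}).
\end{equation}
If the two groups have total dimensions $d_L\le d_R$ and the associated
canonical relation has corank $q$, these kernels have dimensions $d_R-d_L+q$ and
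$q$. So \eqref{eq:threshold} follows from $\sum s_j>d_R+p+q$, the condition of
\cite{GIT3} with loss $q/2$. (Their theorem also accepts finer estimates, such
as those for folds, which the defect does not detect.) Second,
\begin{equation}\label{eq:LW}
 \text{if $k=3$ and $\ker L_1+\ker L_2+\ker L_3$ is a direct sum, then
 $\kappa(x,\tau)=0$.}
\end{equation}
Indeed, in that case
$\sum\dim L_jV=3\dim V-\sum\dim(V\cap\ker L_j)\ge2\dim V$.

The theorem rests on the following estimate.

\begin{proposition}\label{prop:L2}
Suppose that $\kappa(x,\tau)\le\kappa$ on $U\times(\R^p\setminus0)$. Let
$a\in C_c^\infty(U)$ and $\psi\in C_c^\infty(\R^p\setminus0)$. Uniformly in
$t\in\R^p$ and $R\ge1$,
\[
 \Bigl|\iint e^{i\tau\cdot(\Phi(x)-t)}\psi(\tau/R)a(x)\prod_j f_j(x^j)\,dx\,d\tau\Bigr|
 \lesssim R^{\frac p2-\frac n4+\frac\kappa2+\e}\prod_j\|f_j\|_2 .
\]
\end{proposition}

Gabor-type expansions were applied to multilinear oscillatory integrals by
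Gressman and Urheim \cite{GU}. We combine such an expansion with a nonlinear
Brascamp--Lieb inequality. Inequalities of this kind go back to
\cite{BCW,BHT,BBFL}, and the induction on scales below follows \cite{Guth,BBFL}.
The linear input is Maldague's theorem \cite{Mal}: if linear maps $L_j$ on
$\R^n$ satisfy
\begin{equation}\label{eq:BLcond}
 \dim V\le\tfrac12\sum_j\dim L_jV+\kappa\quad\text{for all subspaces }V,
\end{equation}
then for $T\ge1$ and for functions $F_j\ge0$ on $L_j\R^n$ that are constant on
unit lattice cubes,
\begin{equation}\label{eq:Mal}
 \int_{|w|\le T}\prod_jF_j(L_jw)^{1/2}\,dw\lesssim T^\kappa\prod_j\|F_j\|_1^{1/2}.
\end{equation}

\begin{lemma}\label{lem:BL}
Assume \eqref{eq:BLcond}, and put $C_*=2\sqrt n(1+\max\|L_j\|)$. For every
$\e>0$ there is $r\le1/2$, the reciprocal of an integer, with the following
property. Let $Q_0\subset\R^n$ be a cube of side $\rho_0$, and let $P_j$ be
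$C^1$ maps on $Q_0$ with $\|DP_j-L_j\|\le r$. Then for finite measures $\nu_j$
and $\rho=r^m\rho_0$, $m\ge0$,
\[
 \sum_Q\prod_j\nu_j\bigl(B(P_j(w_Q),C_*\rho)\bigr)^{1/2}
 \le r^{-m(\kappa+\e)}\prod_j\|\nu_j\|^{1/2},
\]
where $Q$ runs over the cubes of side $\rho$ tiling $Q_0$, and $w_Q$ is the
center of $Q$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:Mal} to step functions majorizing $y\mapsto\nu_j(B(y_j+y,C))$,
with $C$ a large constant. This gives, for arbitrary points $y_j$,
\begin{equation}\label{eq:discrete}
 \sum_{w\in\Z^n,\ |w|\le T}\prod_j\nu_j\bigl(B(y_j+L_jw,C_*+\sqrt n)\bigr)^{1/2}
 \lesssim T^\kappa\prod_j\|\nu_j\|^{1/2}.
\end{equation}
Let $Q$ have side $\rho$ and let $Q'\subset Q$ have side $r\rho$. The ball
$B(P_j(w_{Q'}),C_*r\rho)$ is contained both in $B(P_j(w_Q),C_*\rho)$ and in
\[
 B\bigl(P_j(w_Q)+L_j(w_{Q'}-w_Q),(C_*+\sqrt n)r\rho\bigr).
\]
Restrict $\nu_j$ to the first of these balls and apply a rescaled form of
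\eqref{eq:discrete}. The sum of the terms with $Q'\subset Q$ is then at most
$C_0r^{-\kappa}$ times the term belonging to $Q$, with $C_0$ independent of $r$.
Choose $r$ with $C_0\le r^{-\e}$ and iterate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L2}]
We may assume $R$ is large. Put $\tau=R\sigma$ and $\rho=R^{-1/2}$. Near a point
$(x_0,\sigma_0)$ of the support, choose coordinates $x=X(u,t')$ with
$\Phi(X(u,t'))=t'$. For $w=(u,\sigma)\in\R^n$ put
\[
 P_j^t(w)=\bigl(X^j(u,t),-\partial_{x^j}(\sigma\cdot\Phi)(X(u,t))\bigr).
\]
The differentials of these maps at the base point satisfy \eqref{eq:BLcond}.
So Lemma \ref{lem:BL} applies on a fixed small cube $Q_0$, for all $t$ near
$\Phi(x_0)$. By a partition of unity, depending on $\e$, we may assume that the
amplitude is supported well inside this neighborhood.

In each dimension fix a real $\phi\in C_c^\infty((-1,1)^d)$ with
$\sum_{m\in\Z^d}\phi(\cdot-m)^2=1$. Expanding $f_j\,\phi((\cdot-y)/\rho)$ in a
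Fourier series gives
\[
 f_j(x^j)=\sum_{y,\eta\in\rho\Z^{d_j}}c_j(y,\eta)\,
 \phi\Bigl(\frac{x^j-y}\rho\Bigr)e^{iR\eta\cdot x^j},
 \qquad \sum|c_j|^2\lesssim\rho^{-d_j}\|f_j\|_2^2 .
\]
Decompose the $\sigma$ integral smoothly into pieces of size $\rho$, centered at
the points $\sigma'\in\rho\Z^p$. After rescaling $x-y$ and $\sigma-\sigma'$ by
$\rho$, the phase is an affine function plus a function with bounded
derivatives. Hence the coefficient of $\prod c_j(y^j,\eta^j)$ in the piece
$\sigma'$ is
\[
 O\Bigl(\rho^{n-p}\bigl(1+\rho^{-1}|\Phi(y)-t|
 +\rho^{-1}|\eta+D\Phi(y)^T\sigma'|\bigr)^{-N}\Bigr).
\]
The terms in which the bracket exceeds $R^\e$ contribute
$O(R^{-N})\prod\|f_j\|_2$. In each remaining term, $(y^j,\eta^j)$ is within
$O(\rho R^\e)$ of $P_j^t(u(y),\sigma')$.

Tile $Q_0$ by cubes $Q$ of side $\rho_1=r^m\rho_0$, comparable to a large
multiple of $\rho R^\e$. For each $Q$, at most $R^{O(\e)}$ remaining terms have
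$(u(y),\sigma')\in Q$. For these terms
$(y^j,\eta^j)\in B(P^t_j(w_Q),C_*\rho_1)$. Lemma \ref{lem:BL}, with
$\nu_j=\sum|c_j(y,\eta)|^2\delta_{(y,\eta)}$, bounds the total by
\[
 R^{O(\e)}\rho^{n-p}\rho^{-\kappa}\rho^{-n/2}\prod_j\|f_j\|_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The Littlewood--Paley piece of $\Phi_*(a\mu)$ at frequency $R$, evaluated at
$t$, is a constant times the form in Proposition \ref{prop:L2}, with $\mu_j$ in
place of $f_j$. Let $\delta=R^{-1-\e}$ and $f_j=\mu_j*\varphi_\delta$, where
$\varphi\in C_c^\infty$ has integral $1$ and its moments of orders
$1,\dots,N-1$ vanish. The $N$th derivatives of the kernel are $O(R^{p+N})$. By
Taylor's formula, replacing the $\mu_j$ by the $f_j$ changes the form by
$O(R^{p-\e N})$. Moreover,
\begin{equation}\label{eq:moll}
 \|f_j\|_\infty\lesssim\delta^{s_j-d_j},\qquad\|f_j\|_1\lesssim1 .
\end{equation}
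So the piece is $O(R^{(n/2+p+\kappa-\sum s_j)/2+O(\e)})$, uniformly in $t$, and
the sum over dyadic $R$ converges uniformly. If $a\ge0$ and $a\mu\ne0$, the
density is positive on a nonempty open set. That set lies in
$\Phi(\supp(a\mu))$.
\end{proof}

\begin{proposition}\label{prop:sharp}
The function $\Phi_0(x,y,z)=x_2+y_2+x_1z_1+y_1z_2$ on $(\R^2)^3$ satisfies the
hypothesis of \eqref{eq:LW} everywhere, so the right side of
\eqref{eq:threshold} equals $4$. There are compact sets $E_1,E_2,E_3$ with
$\hd E_j\ge4/3$ such that $\Phi_0(E_1\times E_2\times E_3)$ contains no interval.
\end{proposition}

\begin{proof}
The three covectors are $\tau(z_1,1)$, $\tau(z_2,1)$ and $\tau(x_1,y_1)$. Thus
$\dot x,\dot z_1,\dot\tau$ vanish on $\ker L_1$, and $\dot y,\dot z_2,\dot\tau$
vanish on $\ker L_2$. Suppose $v_1+v_2+v_3=0$ with $v_j\in\ker L_j$. Then
$\dot\tau$ vanishes on $v_3$, and hence so do $\dot x_1,\dot y_1,\dot z$. It
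follows that these coordinates vanish on $v_1$ and $v_2$ too. Now $d\Phi_0=0$
gives $v_1=v_2=0$.

We use a lattice construction as in \cite{F}. For a sufficiently rapidly
increasing sequence of integers $q_l$, and for $\alpha\in\{1/3,2/3,1\}$, the set
\[
 C_\alpha=\bigcap_l\{u\in[0,1]:\dist(u,q_l^{-3\alpha}\Z)\le q_l^{-3}/l\}
\]
has dimension $\alpha$. Take $E_1=E_2=C_{1/3}\times C_1$ and
$E_3=C_{2/3}\times C_{2/3}$. For every $l$, all values of $\Phi_0$ lie within
$O(q_l^{-3}/l)$ of $q_l^{-3}\Z$.
\end{proof}

\section{Areas of triangles}\label{sec:areas}

Write $u\wedge v=\det[u,v]=Ju\cdot v$, where $J$ is rotation by $\pi/2$. Twice
the signed area of a triangle is
\[
 A(x,y,z)=x\wedge y+y\wedge z+z\wedge x=(z-y)\wedge(x-y).
\]

\subsection{One triangle}

\begin{lemma}\label{lem:area}
The defect of $A$ is zero wherever $A\ne0$.
\end{lemma}

\begin{proof}
Put $a=y-z$, $b=z-x$, $c=x-y$, so that $a+b+c=0$ and
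$A=a\wedge b=b\wedge c=c\wedge a$. We have
$dA=\dot x\wedge a+\dot y\wedge b+\dot z\wedge c$. Up to a rotation, the three
covectors are $\tau a,\tau b,\tau c$. Use the coordinates
$(\dot x,\dot y,\dot z;\dot\tau/\tau)$. Then $\ker L_1$ is given by $\dot x=0$,
$\dot y-\dot z+(\dot\tau/\tau)a=0$ and $dA=0$, and the other kernels are
obtained cyclically. So $\ker L_j$ has the basis $u_j,w_j$, where
\begin{align*}
 u_1&=(0,a,a;0),& u_2&=(b,0,b;0),& u_3&=(c,c,0;0),\\
 w_1&=(0,b,-c;1),& w_2&=(-a,0,c;1),& w_3&=(a,-b,0;1).
\end{align*}
Suppose $\sum(p_ju_j+q_jw_j)=0$. Up to multiples, $a+b+c=0$ is the only linear
relation among $a,b,c$. Therefore
\[
 p_2=p_3=q_3-q_2,\qquad p_1=p_3=q_1-q_3,\qquad p_1=p_2=q_2-q_1 .
\]
The $p_j$ are equal and have sum zero, so they vanish, and the $q_j$ are equal.
The last coordinate gives $\sum q_j=0$. Now apply \eqref{eq:LW}.
\end{proof}

With $n=6$ and $p=1$, Theorem \ref{thm:general} already gives the threshold
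$4/3$ for one triangle. To glue triangles together, we must also control how the
triangles of a given area are distributed over their sides.

Fix $4/3<s<3/2$. Until Section \ref{sec:glue}, $\mu_1,\mu_2,\mu_3$ are Frostman
probability measures of some exponent larger than $s$. We assume that the values
of $A$ on the product of their supports lie in the interior of a compact
interval $I$ with $0\notin I$. All estimates are uniform in $t\in I$. We will use
the standard bounds, valid for $L\ge1$ and $\theta\in\Sp^1$,
\begin{equation}\label{eq:frost}
 \int_{|\xi|\le L}|\wh\mu_j(\xi)|^2d\xi\lesssim L^{2-s},\qquad
 \int_{-L}^{L}|\wh\mu_j(r\theta)|^2dr\lesssim L^{2-s}.
\end{equation}
The second holds because a strip of width $1/L$ has mass $O(L^{1-s})$.

\subsection{An affine invariant estimate}
For $\psi\in C_c^\infty((0,\infty))$ and $S\ge1$, define
\begin{gather*}
 m_S(\alpha)=\int e^{i(\alpha/\tau-\tau t)}\psi(\tau/S)\,\frac{d\tau}{\tau^2},\\
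 B_S(f,g)(\zeta)=\int\wh f(\zeta-\eta)\,\wh g(\eta)\,m_S(\eta\wedge\zeta)\,d\eta .
\end{gather*}
Integration by parts shows that, for a suitable constant $C_0$,
\begin{equation}\label{eq:mS}
 |m_S(\alpha)|\lesssim S^{-N}\quad\text{when }|\alpha|\ge C_0S^2 .
\end{equation}
By Fourier inversion, for Schwartz functions,
\begin{equation}\label{eq:BS}
 B_S(f,g)(\zeta)=4\pi^2\iint e^{-i\tau t-i\zeta\cdot y}
 f(y)\,g\Bigl(y+\frac{J^{-1}\zeta}\tau\Bigr)\psi(\tau/S)\,dy\,\frac{d\tau}{\tau^2}.
\end{equation}

\begin{lemma}\label{lem:ellipse}
If $\wh f$ and $\wh g$ are supported in an ellipse of area $O(S^2)$ centered at
the origin, then $\|B_S(f,g)\|_2\lesssim S^{-1+\e}\|f\|_2\|g\|_2$.
\end{lemma}

\begin{proof}
The operator $B_S$ commutes with the action of $SL_2(\R)$ on frequencies, so we
may assume the ellipse is a disc. Let
\[
 T(h,f,g)=\int e^{i\tau(A(x,y,z)-t)}\psi(\tau/S)\,h(x)f(y)g(z)\,dx\,dy\,dz\,d\tau .
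\]
Integrating in $x$ produces the factor $\wh h(-\tau J(z-y))$. Substituting
$\zeta=\tau J(z-y)$ and using \eqref{eq:BS}, we get
$4\pi^2T(h,f,g)=\int\wh h(-\zeta)B_S(f,g)(\zeta)\,d\zeta$. By duality and
density, it suffices to prove
\[
 |T(h,f,g)|\lesssim S^{-1+\e}\|h\|_2\|f\|_2\|g\|_2
\]
for Schwartz functions with spectrum in a disc $B(0,CS)$.

Write $h=\sum_{m\in\Z^2}h_m$, using a smooth partition of unity by translates of
a compactly supported function. Put
$\alpha_m(h)=\|(1+|\cdot-m|)^{-2}h\|_2$. Then
$\sum\alpha_m(h)^2\lesssim\|h\|_2^2$, and the condition on the spectrum gives
$|\wh h_m(\xi)|\lesssim|\xi|^{-N}\alpha_m(h)$ for $|\xi|\ge2CS$. Decompose $f$
and $g$ in the same way.

Let $D$ be the diameter of $\{m,m',m''\}$. If $D$ exceeds a large constant,
integrate first in the vertex opposite the longest side. This gives
\[
 |T(h_m,f_{m'},g_{m''})|\lesssim S(SD)^{-N}\alpha_m(h)\alpha_{m'}(f)\alpha_{m''}(g).
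\]
If $D$ is bounded, translate so that $m=0$. Where $|A|$ is small, $A-t$ is
bounded away from zero and the $\tau$ integral is $O(S^{-N})$. Elsewhere,
Proposition \ref{prop:L2} and Lemma \ref{lem:area} give the bound
$S^{-1+\e}\alpha_m(h)\alpha_{m'}(f)\alpha_{m''}(g)$. Finally, sum in
$m,m',m''$ by the Cauchy--Schwarz inequality, using $\ell^2\subset\ell^\infty$
for one factor.
\end{proof}

\subsection{The lines determined by a side}
For fixed $y,z$, the set $\{x:A(x,y,z)=t\}$ is the line $x\cdot\theta=b$, where
\[
 (\theta,b)=\Psi_t(y,z),\qquad
 \theta=\theta(y,z)=\frac{J(z-y)}{|z-y|},\qquad b=y\cdot\theta+\frac t{|z-y|}.
\]
We estimate the distribution of these lines after discarding a small set of
directions, in the spirit of \cite{GIOW}. Since $\mu_2$ has finite $s$-energy,
the even function
\[
 e(\theta)=\int_\R|\wh\mu_2(r\theta)|^2|r|^{s-1}dr
\]
is integrable on $\Sp^1$. Let $\Theta_K$ be the set where its Hardy--Littlewood
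maximal function is at most $K$. Then $|\Sp^1\setminus\Theta_K|\lesssim1/K$.

Fix $\varphi\ge0$ in $C_c^\infty(B(0,1))$ with integral $1$. For small $\delta$
put $f=\mu_2*\varphi_\delta$ and $g=\mu_3*\varphi_\delta$. Let $F(\theta,b)$ be
the density of the image of $f(y)g(z)\,dy\,dz$ under $\Psi_t$.

\begin{lemma}\label{lem:lines}
Fix $K$ and $C_1$, and let $\Theta'$ be the $C_1\delta$-neighborhood of
$\Theta_K$. Then
\[
 \int_{\Theta'}\int_\R F(\theta,b)^2\,db\,d\theta\lesssim\delta^{2s-3-\e}.
\]
\end{lemma}

\begin{proof}
The Fourier transform of $F$ in $b$ is
\begin{equation}\label{eq:Fhat}
 \wh F(\theta,r)=\int_0^\infty\!\!\int f(y)\,g(y+uJ^{-1}\theta)\,
 e^{-ir(y\cdot\theta+t/u)}\,dy\;u\,du ,
\end{equation}
and only a fixed compact range of $u>0$ contributes. By Plancherel's theorem it
suffices to estimate $\wh F$ for $r>0$.

\emph{Low frequencies.} By positivity and Plancherel's theorem for the
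projections of $f$ and $g$,
\begin{equation}\label{eq:dir}
 |\wh F(\theta,r)|\le\wh F(\theta,0)\lesssim
 \int_\R|\wh f(\lambda\theta)\,\wh g(\lambda\theta)|\,d\lambda .
\end{equation}
Consider the part of the last integral with $|\lambda|\sim L\ge1$, as a function
of $\theta$. By \eqref{eq:frost}, its $L^\infty$ norm is
$O(L^{2-s}(1+\delta L)^{-N})$ and its $L^1$ norm is $O(L^{1-s})$. Interpolating
and summing over dyadic $L$ gives
$\|\wh F(\cdot,0)\|_2\lesssim\delta^{s-3/2}$. So the range $r\le2\delta^{-\e}$
contributes $O(\delta^{2s-3-\e})$.

\emph{High frequencies.} Let $S\ge\delta^{-\e}$ be dyadic and $S\le r\le2S$.
Substitute $\tau=r/u$ in \eqref{eq:Fhat}. Choose $\psi(\sigma)=1/\sigma$ on the
fixed compact range of $\tau/S$ that occurs. By \eqref{eq:BS},
\[
 4\pi^2\wh F(\theta,r)=r^2S^{-1}B_S(f,g)(r\theta).
\]
This range of $r$ therefore contributes $O(S\|B_S(f,g)\|_{L^2(\Omega)}^2)$,
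where $\Omega=\{r\theta:S\le r\le2S,\ \theta\in\Theta'\}$.

Below, a subscript that is a set denotes the Fourier restriction to that set.
Write $g=g_0+\sum_Lg_L$, where $g_0$ has frequencies $|\eta|\le C_2S$ and $g_L$
has frequencies $L<|\eta|\le2L$. Here $L=2^iC_2S$, $i\ge0$, and $C_2$ is a large
constant. On $\Omega$, only frequencies $O(S)$ of $f$ contribute to
$B_S(f,g_0)$. By Lemma \ref{lem:ellipse} and \eqref{eq:frost},
\begin{equation}\label{eq:g0}
 S\|B_S(f,g_0)\|^2_{L^2(\Omega)}\lesssim S^{-1+2\e}\min(S,\delta^{-1})^{4-2s}.
\end{equation}

Next cut the annulus $L<|\eta|\le2L$ into sectors $\omega$ of angle about
$(S/L)^2$, and group these into sectors $\Gamma$ of angle about $S/L$. Suppose
that $\zeta\in\Omega$, $\eta\in\omega\subset\Gamma$ and
$|\eta\wedge\zeta|\le C_0S^2$. Then:
\begin{itemize}
\item $\zeta$ lies in the cone $\Gamma^*$ of vectors at angle $O(S/L)$ from
$\pm\Gamma$;
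\item $\zeta-\eta$ lies in the set $\omega^*$ of vectors of length between $L/2$
and $3L$ at angle $O((S/L)^2)$ from $\pm\omega$.
\end{itemize}
For fixed $L$, the sets $\Gamma^*$ have bounded overlap, and so do the sets
$\omega^*$. By \eqref{eq:mS}, on $\Omega$ we have
\[
 \sum_LB_S(f,g_L)=\sum_L\sum_\Gamma\mathbf 1_{\Gamma^*}
 \sum_{\omega\subset\Gamma}B_S(f_{\omega^*},g_\omega)
 +O(S^{-N}\|f\|_2\|g\|_2).
\]
The error is negligible, since $S\ge\delta^{-\e}$.

The set $\omega\cup\omega^*$ lies in a centered ellipse with axes $O(L)$ and
$O(S^2/L)$, so Lemma \ref{lem:ellipse} applies to each term. Only those $\Gamma$
for which $\Gamma^*$ meets $\Omega$ matter. For these, the definition of
$\Theta_K$ gives
\[
 \sum_{\omega\subset\Gamma}\|f_{\omega^*}\|_2^2
 \lesssim K\Bigl(\frac SL+\delta\Bigr)L^{2-s}(1+\delta L)^{-N-1}
 \lesssim SL^{1-s}(1+\delta L)^{-N}.
\]
Use the Cauchy--Schwarz inequality in $\omega$, bounded overlap in $\Gamma$, and
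$\|g_L\|_2^2\lesssim L^{2-s}$. We find that $S$ times the squared $L^2(\Omega)$
norm of the $L$th term is at most a constant times
\begin{equation}\label{eq:gL}
 S\cdot S^{-2+2\e}\cdot SL^{1-s}(1+\delta L)^{-N}\cdot L^{2-s}
 =S^{2\e}L^{3-2s}(1+\delta L)^{-N}.
\end{equation}
Sum the square roots of \eqref{eq:g0} and \eqref{eq:gL} over $L\gtrsim S$, and
then sum the squares of the results over $S$. Since $s<3/2$, the total is
$O(\delta^{2s-3-O(\e)})$.
\end{proof}

\subsection{Triangles with a given side}
Let $\chi\ge0$ be smooth and even, supported in $[-1,1]$, with integral $1$, and
put $\chi_\delta=\delta^{-1}\chi(\cdot/\delta)$. For a continuous function
$\phi\ge0$ define
\[
 D^\phi_{t,\delta}(y,z)=\int\phi(x)\,\chi_\delta(A(x,y,z)-t)\,d\mu_1(x).
\]
We omit $\phi$ when $\phi=1$.

\begin{proposition}\label{prop:side}
There are functions $D^\phi_{t,0}\ge0$, $t\in I$, with the following properties.

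(a) For every $t_0\in\operatorname{Int}I$, $D^\phi_{t,\delta}\to D^\phi_{t_0,0}$
in $(\mu_2\times\mu_3)$-measure as $(t,\delta)\to(t_0,0)$.

(b) For almost every $t_0\in I$, $D_{t,\delta}\to D_{t_0,0}$ in
$L^1(\mu_2\times\mu_3)$ as $(t,\delta)\to(t_0,0)$.

(c) If $0\ne\lambda\ll\mu_2\times\mu_3$ is a measure, then
$\int D_{t,0}\,d\lambda>0$ for a set of $t\in I$ of positive measure.
\end{proposition}

\begin{proof}
Let $P(\theta,\cdot)$ be the image of $\phi\mu_1$ under $x\mapsto x\cdot\theta$,
and let $P=\sum_{j\ge0}P_j$ be its Littlewood--Paley decomposition in $b$. By
\eqref{eq:frost}, $\|P_j\|_{L^2(d\theta\,db)}\lesssim2^{j(1-s)/2}$. Since
$\mu_1$ has compact support, each derivative in $\theta$ or $b$ costs a factor
$2^j$ in this estimate. Let $P_j^*(\theta,b)$ be the supremum of $|P_j|$ over
the ball of radius $C_12^{-j}$ about $(\theta,b)$. The Sobolev inequality on
squares of side $2^{-j}$ gives $\|P_j^*\|_2\lesssim2^{j(1-s)/2}$.

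With $u=|z-y|$ and convolution in $b$, we have
\[
 D^\phi_{t,\delta}=\sum_jD_{j,t,\delta},\qquad
 D_{j,t,\delta}(y,z)=u^{-1}(\chi_{\delta/u}*P_j)(\Psi_t(y,z)).
\]
Each term extends continuously in $(y,z,t,\delta)$ to $\delta=0$. Let
$\mathcal M$ be the maximal operator in $b$, and take $C_1$ large compared with
the Lipschitz constant of $\Psi_t$. For large $j$ and all $\delta\ge0$,
\[
 |D_{j,t,\delta}(y,z)|\lesssim\mathcal MP_j^*(\Psi_t(y',z'))
 \quad\text{if }|y-y'|,\ |z-z'|\le2^{-j}.
\]
Let $G_K=\{(y,z):\theta(y,z)\in\Theta_K\}$. Average in $(y',z')$, and apply
Lemma \ref{lem:lines} at scale $2^{-j}$:
\[
 \int_{G_K}|D_{j,t,\delta}|\,d\mu_2\,d\mu_3
 \lesssim\int_{\Theta'}\int_\R(\mathcal MP_j^*)\,F\,db\,d\theta
 \lesssim 2^{j(1-s)/2}\,2^{j(3/2-s+\e)}.
\]
The exponent $2-3s/2+\e$ is negative because $s>4/3$. So the series converges in
$L^1(G_K)$, uniformly in $t\in I$ and $\delta\ge0$.

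The right side of \eqref{eq:dir} is at most
$\int|\wh\mu_2(\lambda\theta)\wh\mu_3(\lambda\theta)|\,d\lambda$, which is
integrable in $\theta$ since $s>1$. Thus $\theta(y,z)$ has an absolutely
continuous distribution under $\mu_2\times\mu_3$, and the measure of $G_K$ tends
to $1$ as $K\to\infty$. This proves (a), with $D^\phi_{t,0}=\sum_jD_{j,t,0}$.

Now let $\phi=1$. For almost every $\theta$ we have $P(\theta,\cdot)\in L^2$. So
for almost every $(y,z)$, the image of $\mu_1$ under $A(\cdot,y,z)$ has a
probability density $t\mapsto d_t(y,z)$ supported in $I$. By Lebesgue's
differentiation theorem, Fubini's theorem and (a), $D_{t,0}=d_t$ almost
everywhere, for almost every $t$. This gives (c).

It also shows that $t\mapsto\int D_{t,0}\,d\mu_2\,d\mu_3$ is a density of
$A_*(\mu_1\times\mu_2\times\mu_3)$. By Theorem \ref{thm:general} and Lemma
\ref{lem:area}, this measure has a continuous density $h$. Hence, for almost
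every $t_0$,
\[
 \int D_{t,\delta}\,d\mu_2\,d\mu_3=\chi_\delta*h(t)\longrightarrow h(t_0)
 =\int D_{t_0,0}\,d\mu_2\,d\mu_3 .
\]
Together with (a), Scheff\'e's lemma gives (b).
\end{proof}

By symmetry, the proposition holds for each of the three sides.

\subsection{Proof of Theorem \ref{thm:areas}(i)}\label{sec:glue}
Choose $4/3<s<\min(3/2,\hd E)$ and a Frostman measure on $E$ of exponent larger
than $s$. Lines have measure zero, so its support contains $\ell$ points with no
three collinear. Let $\mu_1,\dots,\mu_\ell$ be its normalized restrictions to
small balls about these points. Each $A_i=A(x^i,x^{a_i},x^{b_i})$ then has
constant sign, and Proposition \ref{prop:side} applies to every triple. For a
pair $e=\{i,j\}$ write $\mu_e=\mu_i\times\mu_j$.

We construct, by induction on $m$, a point $t^0\in\R^{m-2}$ and measures
$\lambda_{t,\delta}\ll\mu_1\times\dots\times\mu_m$ of mass at most $1$. They are
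defined for $(t,\delta)$ near $(t^0,0)$, $\delta>0$, and are supported where
$|A_i-t_i|\le\delta$ for $3\le i\le m$. Along every sequence
$(t,\delta)\to(t^0,0)$ they will satisfy:
\begin{enumerate}
\item $\lambda_{t,\delta}$ converges weakly to a fixed measure $\lambda\ne0$;
\item if $e$ is $\{1,2\}$ or a side of one of the triangles used so far, the
densities of the $e$-marginals of $\lambda_{t,\delta}$ with respect to $\mu_e$
are uniformly integrable.
\end{enumerate}
For $m=2$ take $\mu_1\times\mu_2$.

Suppose the next vertex $x=x^{m+1}$ is attached to the side $e$, with endpoints
$y,z$. By (2), the $e$-marginal of $\lambda$ is absolutely continuous. By
Proposition \ref{prop:side}, we can choose $t_0'$ so that (b) holds for all
three sides of the new triangle and $\int D_{t_0',0}(y,z)\,d\lambda>0$. Define
the new measures as $\lambda_{t,\delta}(dx^1\cdots dx^m)\,Q_{t',\delta}(y,z;dx)$,
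where
\[
 Q_{t',\delta}(y,z;dx)=
 \frac{\chi_\delta(A(x,y,z)-t')}{\max(1,D_{t',\delta}(y,z))}\,\mu_{m+1}(dx).
\]
The kernel $Q$ has mass at most $1$, so (2) persists for the old sides.

To check (1), test against $H(x^1,\dots,x^m)\phi(x)$ with $H$ and $\phi\ge0$
continuous. The functions
$\int\phi\,dQ=D^\phi_{t',\delta}/\max(1,D_{t',\delta})$ are uniformly bounded.
By (a), they converge in $\mu_e$-measure to
$G=D^\phi_{t_0',0}/\max(1,D_{t'_0,0})$. By (2) we may replace them by $G$, and
approximate $G$ in measure by uniformly bounded continuous functions. The
integrals therefore converge to $\int HG\,d\lambda$. This proves weak
convergence, and the limit has mass $\int\min(1,D_{t_0',0})\,d\lambda>0$.

To check (2) for a new side $e'$, say the one joining $x$ and $y$, take a
sequence of parameters indexed by $l$ and Borel sets $Y_l$ with
$\mu_{e'}(Y_l)\to0$. Put
$G_l(y,z)=Q_l(y,z;\{x:(x,y)\in Y_l\})\in[0,1]$. If $D'_l$ denotes the function
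$D_{t',\delta}$ associated with the side $e'$, then
\[
 \int G_l\,d\mu_e\le\int_{Y_l}D'_l\,d\mu_{e'}\longrightarrow0
\]
by (b). By (2) for the side $e$, $\int G_l\,d\lambda_l\to0$. This integral is
the mass that the new measure gives to $\{(x,y)\in Y_l\}$, so the induction is
complete.

Take $m=\ell$. By (1), $\lambda_{t,\delta}\ne0$ for all $t$ in a neighborhood of
$t^0$ and all small $\delta$. For such $t$, letting $\delta\to0$ and using the
compactness of $E$ gives points of $E$ with $A_i=t_i$ for all $i$. \qed

\subsection{Proof of Theorem \ref{thm:areas}(ii)}
M\'ath\'e \cite{Mathe} proved that, given countably many nonzero polynomials
with rational coefficients and maximum degree $q$, there is a compact set in
$\R^d$ of dimension $d/q$ containing no tuple of distinct points at which one of
them vanishes. Apply this with $d=2$ to all nonzero rational linear forms on
$(\R^2)^4$. We obtain a compact set $E$ with $\hd E=2$.

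Suppose that $x,y,z,w\in E$ and that $|xyz|,|xzw|,|xyw|$ are positive rational
numbers. The four points are then distinct. The identity
\[
 A(x,z,w)(y-x)-A(x,y,w)(z-x)+A(x,y,z)(w-x)=0
\]
is a nontrivial rational linear relation among them, which is a contradiction.
So the set of triples of areas omits a dense subset of $(0,\infty)^3$. \qed

\section{Pairs of ratios of distances}\label{sec:ratios}

We prove Theorem \ref{thm:ratios}. Here \eqref{eq:partition} suffices; the gain
over \cite{GIT3} comes from using different partitions. Put
\[
 e=x-y,\quad f=z-w,\quad u=x-w,\quad v=y-z,\quad g=e+f=u-v,
\]
and let $\Phi=(\log|e|-\log|f|,\ \log|u|-\log|v|)$. Let $U$ be the open set on
which $g\cdot e$, $g\cdot f$, $g\cdot u$ and $g\cdot v$ are all nonzero. We claim
that $\Phi$ is a submersion with defect zero on $U$.

Write $a^*=a/|a|^2$, and let $R_a$ be the reflection in $a^\perp$. The
differential of $a\mapsto a^*$ is $R_a/|a|^2$. The covectors at $x$ and $y$ are
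$\tau_1e^*+\tau_2u^*$ and $-\tau_1e^*-\tau_2v^*$. Suppose that $\tau_2\ne0$, and
consider a vector annihilated by $d\Phi$, $L_x$ and $L_y$. Then
$\dot x=\dot y=0$, $\dot f=\dot u-\dot v$, and
\[
 \tau_2\dot u=-\dot\tau_1|u|^2R_ue^*+\dot\tau_2u,\qquad
 \tau_2\dot v=-\dot\tau_1|v|^2R_ve^*+\dot\tau_2v .
\]
The equation $d\Phi_2=u^*\cdot\dot u-v^*\cdot\dot v=0$ becomes
$\dot\tau_1\,g\cdot e^*=0$, so $\dot\tau_1=0$. Then $\tau_2\dot f=\dot\tau_2g$,
and $d\Phi_1=-f^*\cdot\dot f=0$ gives $\dot\tau_2=0$. Hence the vector is zero.

This also shows that $D\Phi$ is onto. Otherwise some $\dot\tau\ne0$ would
satisfy $D\Phi^T\dot\tau=0$, and would give a nonzero vector of the kind just
excluded. The exchange $(x,y)\leftrightarrow(z,w)$ preserves $U$ and sends
$\Phi$ to $-\Phi$, so $(L_z,L_w)$ is injective too. By \eqref{eq:partition}, the
defect vanishes when $\tau_2\ne0$. The exchange $y\leftrightarrow w$ preserves
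$U$ and interchanges $\Phi_1$ and $\Phi_2$, which handles $\tau_1\ne0$. This
proves the claim.

Let $\mu$ be an $s$-Frostman measure on $E$ with $s>(d+1)/2$. Restrict it to an
affine subspace $H$ of least dimension among those of positive measure. Proper
affine subspaces of $H$ are then null. For fixed $x\ne y$ and $w$ in $H$, the
condition $g\cdot e=0$ confines $z\in H$ to such a subspace. The other three
conditions are similar, so $U$ has full $\mu^4$-measure. Theorem
\ref{thm:general} applies with $n=4d$, $p=2$ and $\kappa=0$, since $4s>2d+2$.
Exponentiating both coordinates finishes the proof. \qed

\section{Congruence and similarity classes of simplices}\label{sec:simplices}

To prove Theorem \ref{thm:simplices}, we fix all vertices except the endpoints
of one edge, and apply Proposition \ref{prop:L2} on the spheres to which these
endpoints are confined. This is analogous to using a spectral bound on common
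neighborhoods in a pseudorandom graph, as was done for simplices over finite
fields by Vinh \cite{Vinh}. Lott, Magyar and Ponagandla \cite{LMP} use an
operator method for simplices in $\Z^d$, and remark that it should have a
Euclidean version.

Let $\mu$ be an $s$-Frostman measure on $E$ with $s>(d+k)/2$. Since $s>k$, its
support contains $k+1$ affinely independent points. Restrict $\mu$ to balls
about these points, so small that any choice of points from the closed doubled
balls is affinely independent. For any $m+1$ of the restricted measures, let
$\nu$ be the image of their product under the map recording the $p=m(m+1)/2$
squared distances. We show by induction on $m\le k$ that $\nu$ has a bounded
continuous density. The case $m=1$ is the theorem of Mattila and Sj\"olin.

Let $m\ge2$. Take an even Schwartz function $h$ on $\R$ with
$\wh h\in C_c^\infty$ and $\wh h=1$ near $0$, and put $h_R=Rh(R\,\cdot)$. It
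suffices to show that $\nu*h_{2R}^{\otimes p}-\nu*h_R^{\otimes p}$ is uniformly
$O(R^{-c})$ for some $c>0$. This difference telescopes into $p$ terms. In each
term one edge carries $\psi_R=h_{2R}-h_R$, and the others carry $h_R$ or
$h_{2R}$.

Call the endpoints of the distinguished edge $x,y$, and call their measures
$\mu',\mu''$. Denote the other vertices by $z=(z^1,\dots,z^r)$, where $r=m-1$.
Put $w(\alpha)=R(1+R|\alpha|)^{-2}$. As in the proof of Theorem
\ref{thm:general}, we may replace $\mu'$ and $\mu''$ by mollifications $f$ and
$g$ at scale $\delta=R^{-1-\e}$, with negligible error. The term is then bounded
by a constant times the integral in $z$ of
$|B_z|\prod_{i<j}w(|z^i-z^j|^2-t_{ij})$, where
\[
 B_z=\iint\psi_R(|x-y|^2-t_0)\,H_z(x)H_z'(y)\,f(x)g(y)\,dx\,dy .
\]
Here $H_z$ depends only on the distances from $x$ to the $z^i$, and
\[
 |H_z(x)|\lesssim W_z(x):=\prod_iw(|x-z^i|^2-t_i).
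\]
The function $H_z'$ has a similar majorant $W_z'$.

Let $\Pi$ be the affine span of the $z^i$. Write $x=x_\Pi+a\omega$, where
$x_\Pi\in\Pi$, $a>0$, and $\omega$ lies in the unit sphere $\Sp^q$ of the normal
space, $q=d-r$. Write $y=y_\Pi+a'\omega'$ in the same way. By affine
independence, on the supports we have $a,a'\sim1$ and $|\omega\cdot\omega'|\le1-c_0$
for some $c_0>0$, uniformly in $z$. The functions $H_z$ and $W_z$ depend only on
$\xi=(x_\Pi,a)$. The map from $\xi$ to the squared distances $|x-z^i|^2$ is
injective, with Jacobian bounded below. Hence $\int W_z\,d\xi\lesssim1$ over the
relevant range of $\xi$. Also
\[
 |x-y|^2=|x_\Pi-y_\Pi|^2+a^2+a'^2-2aa'\,\omega\cdot\omega' .
\]

On $\{|\omega\cdot\omega'|<1\}$, the canonical relations of
$\omega\cdot\omega'$ are local canonical graphs, given by the geodesic flow on
$\Sp^q$. So this function has defect zero. Apply Proposition \ref{prop:L2} in
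coordinate charts, with $n=2q$ and $p=1$, for fixed $\xi$ and
$\xi'=(y_\Pi,a')$. We obtain
\[
 |B_z|\lesssim R^{\frac{1-q}2+\e}
 \int W_z\|f(\xi,\cdot)\|_{L^2(\Sp^q)}\,d\xi
 \int W'_z\|g(\xi',\cdot)\|_{L^2(\Sp^q)}\,d\xi' .
\]
The weight $W_z$ varies by at most a constant factor on balls of radius
$\delta$. So the Cauchy--Schwarz inequality and \eqref{eq:moll} give
\[
 \int W_z\|f(\xi,\cdot)\|_2\,d\xi\lesssim\Bigl(\int W_z|f|^2dx\Bigr)^{1/2}
 \lesssim\Bigl(\delta^{s-d}\int W_z\,d\mu'\Bigr)^{1/2},
\]
and similarly for $g$.

Now integrate in $z$ and apply the Cauchy--Schwarz inequality once more. Each of
the two resulting factors is the integral of a product of translates of $w$
against the squared-distance measure of a face, either $(x,z)$ or $(y,z)$. These
measures have bounded densities by induction, so both factors are $O(1)$. The
term is therefore
\[
 O\bigl(R^{\frac{1-q}2+d-s+O(\e)}\bigr)=O\bigl(R^{\frac{d+m}2-s+O(\e)}\bigr),
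\]
which completes the induction.

For $m=k$, the density of $\nu$ is positive on a nonempty open set, which
consists of squared-distance vectors of simplices in $E$. Taking square roots
and passing to projective coordinates are open maps on the positive orthant, so
both assertions of Theorem \ref{thm:simplices} follow. \qed

\medskip
We do not know whether the thresholds in Theorems \ref{thm:ratios} and
\ref{thm:simplices} are optimal.

\end{document}
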